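\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setenumerate{label=(\roman*),itemsep=0pt}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\begin{document}

\centerline{\Large\bf EDGES AND TRIANGLES IN}
\smallskip
\centerline{\Large\bf LINKLESSLY EMBEDDABLE GRAPHS}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that a linklessly embeddable graph with $n\ge6$ vertices and $t$ triangles has at most $3n-10+t/2$ edges, unless it is $K_{3,n-3}$ or is obtained from $K_{3,n-3}$ by adding one edge. This extends a theorem of McCarty and Thomas from bipartite graphs to all graphs, and it verifies their conjectured bound $3n-9+t/3$ for $t\le7$ and $t=9$.
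\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges. A graph is {\em linklessly embeddable} if it can be embedded in $3$-space so that any two disjoint cycles are separated by a sphere. Let $K_{3,m}^+$ be obtained from $K_{3,m}$ by adding an edge inside the part of size $m$. Our main result is the following.

\begin{theorem}\label{thm:main}
Every linklessly embeddable graph with $n\ge6$ vertices and $t$ triangles has at most $3n-10+t/2$ edges, unless it is isomorphic to $K_{3,n-3}$ or $K_{3,n-3}^+$.
\end{theorem}

\noindent
The bipartite case is due to McCarty and Thomas~\cite{MT}, and we use it in the proof.

\begin{theorem}\label{thm:mt}
A bipartite linklessly embeddable graph with $n\ge5$ vertices and more than $3n-10$ edges is isomorphic to $K_{3,n-3}$.
\end{theorem}

We also need the characterization below, due to Sachs~\cite{Sachs} and Robertson, Seymour and Thomas~\cite{RST}. A {\em $Y\Delta$ transformation} deletes a vertex of degree three and makes its neighbors pairwise adjacent, and a {\em $\Delta Y$ transformation} replaces the edges of a triangle by a new vertex adjacent to its three vertices. The {\em Petersen family} consists of the seven graphs that these operations generate from $K_6$. It includes $K_{1,3,3}$, the graph $K_{4,4}^-$ obtained from $K_{4,4}$ by deleting an edge, and the graph $K_6^{\Delta Y}$ obtained from $K_6$ by one $\Delta Y$ transformation.

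\begin{theorem}\label{thm:equiv}
The following are equivalent for a graph $G$:
\begin{enumerate}
\item $G$ is linklessly embeddable;
\item $G$ has an embedding in which all pairs of disjoint cycles have even linking number;
\item $G$ has an embedding in which each cycle bounds a disk whose interior misses $G$;
\item no member of the Petersen family is a minor of $G$.
\end{enumerate}
Moreover, these properties are preserved by taking minors and by $Y\Delta$ transformations.
\end{theorem}

We next compare Theorem~\ref{thm:main} with earlier work. By a theorem of Mader~\cite{Mader}, a linklessly embeddable graph on $n\ge4$ vertices has at most $4n-10$ edges. McCarty and Thomas~\cite{MT} proposed two extensions of Theorem~\ref{thm:mt}.

\begin{conjecture}\label{conj:free}
Theorem~\ref{thm:mt} holds with ``triangle-free'' in place of ``bipartite''.
\end{conjecture}

\begin{conjecture}\label{conj:third}
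A linklessly embeddable graph with $n\ge7$ vertices and $t$ triangles has no more than $3n-9+t/3$ edges.
\end{conjecture}

\noindent
Thomas and Yoo~\cite{TY} proved both conjectures for {\em apex} graphs, those that become planar when some vertex is deleted. Pavelescu~\cite{Pav} gave a shorter proof of the apex case of Conjecture~\ref{conj:third}.

Conjecture~\ref{conj:free} is the case $t=0$ of Theorem~\ref{thm:main}, together with Mantel's theorem for $n=5$. By deleting an edge from each triangle, that case alone gives only the bound $3n-9+t$. Theorem~\ref{thm:main} lowers the coefficient of $t$ to $1/2$. We do not reach the coefficient $1/3$, and so we do not prove Conjecture~\ref{conj:third} in full. We do obtain the exact extremal function for small $t$.

\begin{corollary}
Let $n\ge7$, and let $0\le t\le7$ or $t=9$. The maximum number of edges in a linklessly embeddable graph with $n$ vertices and at most $t$ triangles is $3n-9+\lfloor t/3\rfloor$.
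\end{corollary}

\noindent
Indeed, $\lfloor t/2\rfloor-1\le\lfloor t/3\rfloor$ for these $t$, and the two exceptional graphs satisfy the bound. Equality is attained by adding a path with $\lfloor t/3\rfloor$ edges inside the larger part of $K_{3,n-3}$. The result is an apex graph, and apex graphs are linklessly embeddable.

For $5$-connected graphs our method allows us to ignore all the triangles at one vertex.

\begin{theorem}\label{thm:five}
Let $G$ be a $5$-connected linklessly embeddable graph on $n$ vertices, and let $a\in V(G)$. If $G-a$ has $s$ triangles, then $G$ has at most $3n-7+s/2$ edges.
\end{theorem}

\noindent
Equality holds when $G-a$ is a $4$-connected plane graph with all faces of length three or four and $a$ is adjacent to every other vertex. These graphs are the reason that our argument stops at the coefficient $1/2$.

The idea of contracting edges into a fixed vertex until its neighborhood has large minimum degree goes back to Mader~\cite{Mader}; a variant is applied to bipartite graphs in~\cite{CSSS}. Contracting a few edges first to improve the constant term follows~\cite{TY}, and replacing each side of a separation by one vertex follows~\cite{MT}.

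Section~\ref{sec:notation} contains definitions and preliminary lemmas. In Section~\ref{sec:root} we show that the bound of Theorem~\ref{thm:five} can fail only in the presence of a configuration that we call a bubble. In Section~\ref{sec:bubble} we prove that a minimal counterexample to Theorem~\ref{thm:main} has a bubble, and then derive a contradiction.

\section{Notation and Definitions}\label{sec:notation}

We write $v(G)$, $e(G)$ and $t(G)$ for the numbers of vertices, edges and triangles of $G$. For $S\subseteq V(G)$ we abbreviate $e(G[S])$ and $t(G[S])$ to $e(S)$ and $t(S)$. The set of vertices outside $S$ with a neighbor in $S$ is $N(S)$, and $N[S]=N(S)\cup S$. A set of vertices is {\em connected} if it is non-empty and induces a connected subgraph. We identify components with their vertex sets. Two disjoint sets are {\em adjacent} if an edge joins them. A connected set $Y$ is {\em full} to $S$ if $S\subseteq N(Y)$. We often use the fact that two disjoint connected sets in a connected graph extend to a partition of the vertex set into two connected sets.

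The {\em prism} consists of two disjoint triangles joined by a perfect matching. We count $K_4$ as a wheel.

\begin{lemma}\label{forb}
Let $G$ be linklessly embeddable.
\begin{enumerate}
\item If $a\in V(G)$, then every minor of $G-a$ whose branch sets all meet $N(a)$ is planar.
\item Suppose that $|S|\ge4$ and that three disjoint connected sets are full to $S$. Then no connected set disjoint from $S$ and from these three sets is adjacent to three vertices of $S$. Moreover, $G[S]$ is triangle-free and has maximum degree at most two.
\item Suppose that $G$ is obtained from a graph $\Gamma$ of minimum degree at least three by adding two non-adjacent vertices, each adjacent to all of $V(\Gamma)$. Then $\Gamma$ is a wheel or the prism.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $G$ has a $K_6$ or $K_{1,3,3}$ minor. The three ways in which (ii) can fail give $K_{4,4}^-$, $K_6^{\Delta Y}$ and $K_{1,3,3}$ minors, respectively.

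In (iii), $\Gamma$ has no $K_1\cup K_4$, $K_1\cup K_{2,3}$ or $K_{1,1,3}$ minor, since the first would give $G$ a $K_6$ minor and the others a $K_{1,3,3}$ minor. Dehkordi and Farr~\cite{DF} proved that a graph with none of these three minors is outerplanar, a subgraph of a wheel, or a subgraph of a graph obtained from the prism by subdividing its matching edges. The degree condition leaves only wheels and the prism.
\end{proof}

\begin{lemma}\label{euler}
If $Q$ is planar and $v(Q)\ge4$, then $2e(Q)-t(Q)\le4v(Q)-8$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is connected. At most $t(Q)$ faces have length three, and the others have length at least four. Hence $2e(Q)\ge4(e(Q)-v(Q)+2)-t(Q)$.
\end{proof}

\begin{lemma}\label{addedge}
Let $G$ be linklessly embeddable, and let $a,c$ be non-adjacent vertices such that $S:=N(c)$ satisfies $S\subseteq N(a)$ and $|S|\ge3$. If $V(G)-S-\{a,c\}$ is connected and full to $S$, then $G+ac$ is linklessly embeddable.
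\end{lemma}

\begin{proof}
We work modulo two. Embed $G$ with all linking numbers zero, and draw $ac$ arbitrarily. Let $H=G-\{a,c\}$, and for $s\in S$ let $\Delta_s$ be the triangle $acs$. For a cycle $Z$ of $H-s$ let $f_s(Z)$ be the linking number of $\Delta_s$ and $Z$. The function $f_s$ is linear on the cycle space of $H-s$. If $Z$ avoids both $s$ and $s'$, then $f_s(Z)=f_{s'}(Z)$, because $\Delta_s+\Delta_{s'}$ is a cycle of $G$.

Choose a spanning tree of $H$ in which every vertex of $S$ is a leaf. The fundamental cycle $Z_e$ of a non-tree edge $e$ meets $S$ only in ends of $e$, so it avoids some $s\in S$. If $f_s(Z_e)=1$, reroute $ac$ so that it winds once more around $e$. After this is done for every $e$, all the functions $f_s$ vanish, since a cycle of $H-s$ is a sum of fundamental cycles avoiding $s$.

A cycle through $ac$ contains an edge $cs$ with $s\in S$. It is either $\Delta_s$, or the sum of $\Delta_s$ and a cycle of $G$ on a subset of its vertices. So it has linking number zero with every disjoint cycle, and Theorem~\ref{thm:equiv} applies.
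\end{proof}

A {\em bubble} in $G$ consists of a set $M=\{m_1,m_2,m_3,m_4\}$ of four vertices and disjoint connected sets $C,A,Z_1,Z_2,Z_3,Z_4\subseteq V(G)-M$ such that
\begin{itemize}[itemsep=0pt]
\item $C$ and $A$ are full to $M$, and
\item each $Z_i$ is adjacent to $A$ and full to $M-\{m_i\}$.
\end{itemize}
We call $C$ the {\em center}. The bubble {\em avoids} a vertex $a$ if $C\cap N[a]=\emptyset$. In that case no vertex $y$ with $N[y]\subseteq N[a]$ lies in $C\cup M$. If a vertex outside $C\cup M$ was obtained by contracting a connected set, then undoing the contraction yields a bubble with the same center.

\begin{lemma}\label{bubblecut}
For every bubble in a linklessly embeddable graph $G$, the sets $C$ and $A$ lie in different components of $G-M$.
\end{lemma}

\begin{proof}
Otherwise we can enlarge $C$ along a path until it is adjacent to $A$ or to some $Z_i$; say it is adjacent to $A\cup Z_4$. Contracting $Z_1,Z_2,Z_3$ onto $m_2,m_3,m_1$, respectively, makes $M$ a clique. Together with $C$ and $A\cup Z_4$ this gives a $K_6$ minor.
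\end{proof}

\section{Proof of Main Theorem: Graphs with a Root}\label{sec:root}

For a graph $G$ and a vertex $a$ define
$$\psi(G,a)=2e(G)-6v(G)+14-t(G-a).$$
By Lemma~\ref{bubblecut}, the next theorem implies Theorem~\ref{thm:five}.

\begin{theorem}\label{thm:root}
Let $G$ be a linklessly embeddable graph on at least five vertices, and let $a\in V(G)$. If $\psi(G,a)>0$, then $G$ has a bubble that avoids $a$.
\end{theorem}

Bubbles cannot be left out of this statement. The smallest bubble, with $A=\{a\}$, has ten vertices and $24$ edges, and $\psi=2$. It is a subgraph of the graph obtained from $K_5$ by adding, for each $K_4$, a vertex adjacent to it. That graph is linklessly embeddable: each new vertex can be placed in a disk bounded by a triangle and given its fourth edge by Lemma~\ref{addedge}.

Suppose that Theorem~\ref{thm:root} is false. Choose a counterexample $(G,a)$ for which the triple $(v(G),|V(G)-N[a]|,e(G))$ is lexicographically least. Write $H=G-a$, $X=N(a)$ and $R=V(G)-N[a]$. We first show that $G[X]$ has minimum degree at least three. We then use separations inside $X$ to show that $R$ is connected and is adjacent to all of $X$ except for an independent set. This leaves only wheels and the prism to be examined.

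\begin{lemma}\label{reduce}
Let $G'$ be obtained from $G$ by a non-empty sequence of operations of the following kinds:
\begin{itemize}[itemsep=0pt]
\item deleting a vertex other than $a$, or an edge not incident with $a$;
\item contracting an edge incident with $a$ onto $a$;
\item contracting a connected set $D$ with $|D|\ge2$, $a\in N(D)$ and $N(D)\subseteq N[a]$.
\end{itemize}
If $v(G')\ge5$, then $\psi(G',a)\le0$.
\end{lemma}

\begin{proof}
Each contraction produces a vertex $y$ with $N[y]\subseteq N[a]$. So a bubble of $G'$ avoiding $a$ would give such a bubble in $G$. The lemma follows from the choice of $(G,a)$.
\end{proof}

For $S\subseteq X$ let $G_S=G[S\cup\{a\}]$. Then
\begin{equation}\label{eq:S}
\psi(G_S,a)=2e(S)-t(S)-4|S|+8 .
\end{equation}

\begin{lemma}\label{basic}
The following hold:
\begin{enumerate}
\item every edge of $H$ is in at most one triangle of $H$;
\item every vertex of $H$ has degree at least four in $G$;
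\item $X\ne\emptyset$, and $G[X]$ has minimum degree at least three;
\item $R\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v(G)=5$, then $\psi(G,a)=2e(G)-16-t(H)$. Here $e(G)=9$ forces $t(H)\ge2$ and $e(G)=10$ forces $t(H)=4$, so $\psi(G,a)\le0$. Thus $v(G)\ge6$.

Deleting an edge that violates (i), or a vertex that violates (ii), does not decrease $\psi$, contrary to Lemma~\ref{reduce}. If $X=\emptyset$, then $\psi(H,b)>0$ for every $b\in V(H)$, so $H$ has a bubble, and this bubble avoids $a$. If $u\in X$ has $k$ neighbors in $X$, then contracting $au$ removes one vertex and $k+1$ edges, and so increases $\psi$ by at least $4-2k$. This proves (iii). Finally, if $R=\emptyset$, then $H$ is planar by Lemma~\ref{forb}(i), and $\psi(G,a)\le0$ by \eqref{eq:S} and Lemma~\ref{euler}.
\end{proof}

\begin{lemma}\label{small}
If $S\subseteq X$ and $H-S$ is disconnected, then $|S|\ge3$, and if $|S|=3$, then $e(S)\le1$. Moreover, every component $C$ of $G[R]$ satisfies $|N(C)|\ge4$.
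\end{lemma}

\begin{proof}
Let $C$ be a component of $H-S$, and let $G_1=G[C\cup S\cup\{a\}]$ and $G_2=G-C$. Both have at least five vertices by Lemma~\ref{basic}(ii), and
\begin{equation}\label{eq:sum}
\psi(G,a)=\psi(G_1,a)+\psi(G_2,a)-\psi(G_S,a).
\end{equation}
Hence $\psi(G_S,a)<0$ by Lemma~\ref{reduce}, and the first assertion follows from \eqref{eq:S}.

Now let $C$ be a component of $G[R]$, and suppose that $S=N(C)$ has at most three vertices. Since $|X|\ge4$, the graph $H-S$ is disconnected. So $|S|=3$, and some $u\in S$ has no neighbor in $S$. Also $|C|\ge2$ by Lemma~\ref{basic}(ii). Contracting $au$ in $G_1$ increases $\psi$ by at least four and leaves at least five vertices. Thus $\psi(G_1,a)\le-4\le\psi(G_S,a)$, contrary to \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{glue}
Let $S\subseteq X$ be such that $H-S$ has exactly two components $C$ and $D$, both full to $S$. Let $G^C$ be obtained from $G$ by replacing $D$ with a single vertex adjacent to $S\cup\{a\}$, and define $G^D$ symmetrically. Then $\psi(G,a)=\psi(G^C,a)+\psi(G^D,a)$.
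\end{lemma}

\begin{proof}
We have $t(S)=0$, by Lemma~\ref{small} if $|S|=3$, and by Lemma~\ref{forb}(ii) applied to $\{a\},C,D$ otherwise. Each of the two new vertices contributes $2|S|-4-e(S)$ to $\psi$. By \eqref{eq:S} these contributions add up to $-\psi(G_S,a)$. Now apply the identity \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{nofull}
Let $C$ be a component of $G[R]$ and let $S=N(C)$. Then no component of $H-S$ other than $C$ is full to $S$.
\end{lemma}

\begin{proof}
Suppose that $D$ is such a component. We have $|S|\ge4$, and $\{a\},C,D$ are full to $S$. A third component of $H-S$ would have three neighbors in $S$ by Lemma~\ref{small}, contrary to Lemma~\ref{forb}(ii). So Lemma~\ref{glue} applies. By Lemma~\ref{forb}(ii), $G[S]$ has maximum degree at most two, so $X\ne S$ and $D$ meets $X$. If $D=\{d\}$, then every $u\in S$ has two neighbors in $S$, and $ud$ is in two triangles of $H$. Thus $|D|\ge2$, and $\psi(G^C,a)\le0$ by Lemma~\ref{reduce}. It follows that $\psi(G^D,a)>0$.

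The graph $G^D$ is obtained by contracting $C$ to a vertex $c$ and adding the edge $ac$. It is linklessly embeddable by Lemma~\ref{addedge}, and $(G^D,a)$ precedes $(G,a)$ in our order. So $G^D$ has a bubble $(M,C^*,A,Z_1,\dots,Z_4)$ avoiding $a$. Note that $a,c\notin C^*\cup M$. It suffices to modify this bubble so that it does not use the edge $ac$, for then it gives a bubble of $G$ avoiding $a$.

Suppose that $a$ and $c$ lie in the same set $Y$. If $Y$ meets $S$, then $Y$ is connected without the edge $ac$; otherwise $c$ can be removed from $Y$. So we may assume that one of $a,c$ lies in $A$ and the other in some $Z_i$. We may also assume that the set containing $c$ misses $S$, and hence equals $\{c\}$.

If $A=\{c\}$, then $M\subseteq N(a)$, so $C^*,A,Z_i$ are full to $M$. Together with another $Z_j$ this contradicts Lemma~\ref{forb}(ii). Thus $Z_i=\{c\}$ and $a\in A$. Choose $s\in S-(M-\{m_i\})$. Then $s\notin C^*$. By Lemma~\ref{forb}(ii), $s\neq m_i$ and $s$ lies in no $Z_j$. If $s\in A$, then the edge $ac$ is not needed, and otherwise it is not needed once $s$ is added to $Z_i$.
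\end{proof}

From now on let $S=N(R)$, $Z=X-S$ and $Q=G[X]$.

\begin{lemma}\label{structure}
The set $R$ is connected, $|S|\ge4$, and $Z$ is independent.
\end{lemma}

\begin{proof}
Let $C$ be a component of $G[R]$. It suffices to show that every other component $E$ of $H-N(C)$ is a single vertex of $X$. Let $S'=N(E)-\{a\}$. By Lemma~\ref{nofull}, $S'$ is a proper subset of $N(C)$. The component $C'$ of $H-S'$ containing $C$ is full to $S'$, meets $X$, and has at least two vertices. If $E\subseteq R$, then $C'$ contradicts Lemma~\ref{nofull} applied to $E$. So every such $E$ meets $X$.

A third component $E'$ of $H-S'$ would also be a component of $H-N(C)$. It would therefore meet $X$, and it would have three neighbors in $S'$ by Lemma~\ref{small}. Then $C',E,E'$ and these three vertices form a $K_{3,3}$ minor, contrary to Lemma~\ref{forb}(i). So Lemma~\ref{glue} applies to $S'$. If $|E|\ge2$, then Lemma~\ref{reduce} applies to both $G^{C'}$ and $G^E$, and gives $\psi(G,a)\le0$, a contradiction.
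\end{proof}

\begin{lemma}\label{ear}
No two vertices of $Z$ have three common neighbors in $S$. Moreover, there are no $u\in S$ and $Y\subseteq S-\{u\}$ with $|Y|\le2$ such that every neighbor of $u$ in $Q$ either lies in $Y$ or is a vertex of $Z$ with two neighbors in $Y$.
\end{lemma}

\begin{proof}
Suppose that $z,z'\in Z$ have three common neighbors in $S$, and let $s$ be a fourth vertex of $S$. Then $\{z\}$, $\{z'\}$, $R\cup\{s\}$ and the three common neighbors form a $K_{3,3}$ minor, contrary to Lemma~\ref{forb}(i). Hence a vertex $u$ as in the second assertion has at most one neighbor in $Z$. By Lemma~\ref{basic}(iii) it is adjacent to both vertices of $Y$ and to some $z\in Z$. But then $uz$ is in two triangles of $H$.
\end{proof}

\begin{lemma}\label{three}
Every vertex of $Z$ has degree exactly three in $Q$.
\end{lemma}

\begin{proof}
Suppose that $z\in Z$ has a set $T$ of at least four neighbors in $Q$. A vertex of $T$ has at most one neighbor in $T$, so $Q-T-z$ has a component $E$. Since $\{a\},\{z\},R$ are full to $T$, Lemma~\ref{forb}(ii) shows that $E$ has at most two neighbors in $T$. Choose distinct $s,s',s''\in T$ so that these neighbors lie in $\{s,s'\}$. Let $Q_0$ be $Q[E\cup\{s,s'\}]$ with the edge $ss'$ added if necessary, and let $S_0=S\cap V(Q_0)$. As vertices of $Z$ have degree at least three in $Q$, we have $|S_0|\ge3$.

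Contract $z$ onto $s$, and contract $R\cup\{s''\}$. By Lemma~\ref{forb}(i), the graph obtained from $Q_0$ by adding a vertex adjacent to $S_0$ is planar. In a drawing of this graph, replace each vertex of $Z\cap E$ by a cycle through its neighbors in their cyclic order, and suppress parallel edges. This gives an outerplanar graph on $S_0$ containing the edge $ss'$. Such a graph has a vertex $u\notin\{s,s'\}$ of degree at most two. Now $u$ and its set of neighbors contradict Lemma~\ref{ear}.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:root}. Let $\Gamma$ be the graph on $S$ obtained from $Q$ by a $Y\Delta$ transformation at every vertex of $Z$. By Lemma~\ref{ear}, distinct vertices of $Z$ give distinct triangles of $\Gamma$, and $\Gamma$ has minimum degree at least three. Contract $R$, delete the edges between $a$ and $Z$, and perform the same transformations in the resulting graph. Lemma~\ref{forb}(iii) then shows that $\Gamma$ is the prism or a wheel.

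\medskip\noindent
{\em Case: $\Gamma$ is the prism.}
Suppose that some $z\in Z$ gives the triangle $T$ of $\Gamma$. By Lemma~\ref{basic}(iii), each vertex of $T$ has a neighbor in $T$ in the graph $Q$. So some $u\in T$ has two, and $uz$ is in two triangles of $H$. Hence $Z=\emptyset$ and $Q$ is the prism. Let $T$ be a triangle of $Q$. No other vertex of $H$ has two neighbors in $T$. So contracting $T\cup\{a\}$ removes three vertices and nine edges, and increases $\psi$. This contradicts Lemma~\ref{reduce}.

\medskip\noindent
{\em Case: $\Gamma$ is a wheel.}
If $\Gamma=K_4$ and $|Z|=4$, then $S$, $R$, $\{a\}$ and the vertices of $Z$ form a bubble avoiding $a$. So we may choose the hub $h$ of $\Gamma$ to be adjacent to every vertex of $Z$. Since $\Gamma$ has an edge in two triangles, $Z\ne\emptyset$. Let $S_0=S-\{h\}$, $\ell=|S_0|$ and $f=e(S_0)$. Then $t(S_0)=0$; for $\ell=3$ this follows from Lemma~\ref{basic}(i), as a vertex of $Z$ has two neighbors in $S_0$.

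Let $G'$ be obtained from $G$ by contracting $Z\cup\{h\}$ onto $h$. We take $h$ as a new root. In $G'$ it is adjacent to $a$ and to all of $S_0$. So a bubble of $G'$ avoiding $h$ has its center in $R$, and would give a bubble of $G$ avoiding $a$. As $G'$ has fewer vertices than $G$, it follows that $\psi(G',h)\le0$.

A direct count gives $\psi(G'-R,h)=f-2\ell+4$. The edges meeting $R$ are the same in $G$ and $G'$, and every triangle of $G'-h$ meeting $R$ is a triangle of $H$. Therefore
$$\psi(G,a)-\psi(G-R,a)\le\psi(G',h)-\psi(G'-R,h)\le2\ell-4-f .$$
The graph $Q^*$ obtained from $Q$ by adding a vertex adjacent to $S_0$ is planar: place the vertices of $Z$ and the new vertex in distinct faces of $\Gamma$. By \eqref{eq:S} and Lemma~\ref{euler},
$$\psi(G,a)\le\psi(G-R,a)+2\ell-4-f=2e(Q^*)-t(Q^*)-4v(Q^*)+8\le0 .$$
This contradiction proves Theorem~\ref{thm:root}.

\section{Proof of Main Theorem: Excluding Bubbles}\label{sec:bubble}

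Define
$$\theta(G)=2e(G)-6v(G)+20-t(G).$$
Call the graphs $K_{3,m}$ and $K_{3,m}^+$ with $m\ge3$ {\em exceptional}; they have $\theta=2$ and $\theta=1$, respectively. Theorem~\ref{thm:main} says that every other linklessly embeddable graph on at least six vertices has $\theta\le0$. Let $G$ be a counterexample with $v(G)+e(G)$ minimum, and write $n=v(G)$.

We first restrict the triangles and the small separations of $G$, and use Theorem~\ref{thm:root} to find a bubble. We then study the paths through the set $A$ of this bubble. If one vertex separates two of the sets $Z_i$ from the other two, we find a forbidden minor or a vertex that can be deleted. Otherwise each $Z_i$ is a single vertex, and $G$ has too few edges.

\begin{lemma}\label{local}
Every edge of $G$ is in at most one triangle, and $n\ge7$. Every vertex has degree at least four, and every vertex of degree four is in at most one triangle.
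\end{lemma}

\begin{proof}
If an edge $e$ is in two triangles, then $\theta(G-e)\ge\theta(G)>0$, so $G-e$ is exceptional. Any two non-adjacent vertices of an exceptional graph have at least three common neighbors. So $\theta(G)>0$ forces $G-e=K_{3,n-3}$ and $e$ to be in exactly three triangles. Then $G$ is exceptional, a contradiction.

Suppose that $n=6$, so that $2e(G)-t(G)\ge17$. If $G$ is triangle-free, then it is $K_{3,3}$ by Mantel's theorem. If $G$ has a triangle, then each other vertex has at most one neighbor in it, and so $2e(G)-t(G)\le16$. Thus $n\ge7$.

Suppose that a vertex $v$ has degree $d$ and is in $k$ triangles, where $2d-k\le6$. Then $\theta(G-v)\ge\theta(G)$, so $G-v$ is exceptional. By the first assertion $G-v=K_{3,n-4}$, and hence $2d-k\ge5$. If $v$ has neighbors in both parts, then it has only one in each, and $2d-k=3$. So $v$ has exactly three neighbors, all in the same part. Then $G$ is $K_{3,n-3}$ or contains $K_{4,4}^-$, a contradiction.
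\end{proof}

\begin{lemma}\label{conn}
Let $Y$ be a connected set with $N[Y]\ne V(G)$. Then $|N(Y)|\ge4$. If $|Y|\ge2$ and $G-N[Y]$ has an edge, then $|N(Y)|\ge5$.
\end{lemma}

\begin{proof}
Suppose not, and let $S=N(Y)$, $L_1=Y$ and $L_2=V(G)-N[Y]$. Each $L_i$ contains an edge; when $|S|\le3$ this follows from the minimum degree. The ends of this edge have degree at least four and at most one common neighbor. So $G_i=G[L_i\cup S]$ has at least seven vertices and is not exceptional. Since
$$\theta(G)=\theta(G_1)+\theta(G_2)-\theta(G[S]),$$
we have $\theta(G[S])<0$. This forces $|S|=4$ and $t(S)=0$. In particular the first assertion holds, and so every component of $G-S$ is full to $S$.

Let $G_i^+$ be obtained from $G_i$ by adding a vertex $g$ adjacent to $S$. It is a proper minor of $G$. The vertex $g$ contributes $2-e(S)$ to $\theta$, and $\theta(G[S])=2e(S)-4$. Hence $\theta(G)=\theta(G_1^+)+\theta(G_2^+)$, and some $G_i^+$ is exceptional. It is not $K_{3,m}$, because $L_i$ contains adjacent vertices of degree at least four. If it is $K_{3,m}^+$, then its edge in three triangles is incident with $g$, and so the non-neighbors of $g$ are independent. But they form the set $L_i$, a contradiction.
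\end{proof}

\begin{lemma}\label{common}
If $v$ has degree four, then any two neighbors of $v$ are adjacent or have a common neighbor other than $v$.
\end{lemma}

\begin{proof}
If the neighbors $x,y$ violate the lemma, then the minor $G'=G-v+xy$ has $\theta(G')\ge\theta(G)$. But $G'$ has at most two vertices of degree three and no edge in two triangles, so it is not exceptional. This contradicts the choice of $G$.
\end{proof}

\begin{lemma}\label{hasbubble}
$G$ has a bubble.
\end{lemma}

\begin{proof}
Suppose that contracting some connected set of three vertices to a vertex $a$ removes at most three edges. The resulting graph $G'$ has at least five vertices and $\psi(G',a)\ge\theta(G)>0$. By Theorem~\ref{thm:root} it has a bubble avoiding $a$, and so $G$ has a bubble. By Lemma~\ref{local}, every triangle is such a set. We may therefore assume that $G$ is triangle-free, and that any two vertices at distance two have at least three common neighbors.

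No graph obtained from $G$ by deleting an edge is exceptional, so $\theta(G)\le2$, and thus $e(G)=3n-9$. Let $v$ be a vertex of degree $d\le5$, and let $L_i$ be the set of vertices at distance $i$ from $v$. By Lemma~\ref{conn}, $G$ is connected. For $i\ge2$, each vertex of $L_i$ is at distance two from a vertex of $L_{i-2}$, and so has three neighbors in $L_{i-1}$. Hence at least $d+3(n-1-d)\ge3n-13$ edges join different sets $L_i$, and at most four edges lie inside them.

By Theorem~\ref{thm:mt}, $G$ is not bipartite. So there is a least $i$ such that $L_i$ contains an edge. Let $xy$ be any edge in $L_i$, and let $w\in L_{i-1}$ be a neighbor of $x$. Then $w$ and $y$ have at least three common neighbors, and these lie in $L_i$ by the choice of $i$. Thus every non-isolated vertex of $G[L_i]$ has degree at least three there. So $L_i$ contains at least six edges, a contradiction.
\end{proof}

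Fix a bubble $(M,C,A,Z_1,\dots,Z_4)$, and let $W$ be the component of $G-M$ containing $A$ and the sets $Z_i$. By Lemmas~\ref{bubblecut} and~\ref{conn}, $C=\{c\}$ for a vertex $c$ with $N(c)=M$. A third component of $G-M$ would be full to $M$, contrary to Lemma~\ref{forb}(ii). So $V(G)=M\cup\{c\}\cup W$. In what follows {\em full} means full to $M$. Since $\{c\}$ is full, Lemma~\ref{forb}(ii) gives:
\begin{itemize}
\item[(A)] $W$ does not contain three disjoint connected sets of which two are full and the third is adjacent to three vertices of $M$.
\end{itemize}
By enlarging them, we may assume that $A,Z_1,\dots,Z_4$ partition $W$. By (A), no two of the sets $Z_i$ are adjacent, and $Z_i$ is not adjacent to $m_i$. Define the non-empty sets
$$U_i=N(Z_i)\cap A\qquad\text{and}\qquad T_i=N(m_i)\cap A .$$
Adding $Z_i$ to a connected subset of $A$ that meets $U_i$ and $T_i$ gives a full set. So does adding $Z_j\cup Z_k$ to one that meets $U_j$ and $U_k$, where $j\neq k$. Hence (A) implies:
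\begin{itemize}
\item[(B)] If $K,K'\subseteq A$ are disjoint and connected and $K$ meets both $U_i$ and $T_i$, then $K'$ meets at most one of the sets $U_j$ with $j\ne i$.
\end{itemize}
When we apply the second part of Lemma~\ref{conn} below, an edge from $c$ to $M$ serves as the required edge of $G-N[Y]$.

\begin{lemma}\label{nocut}
No vertex of $A$ meets all paths of $G[A]$ from the union of two of the sets $U_i$ to the union of the other two.
\end{lemma}

\begin{proof}
Suppose that $b\in A$ meets all paths of $G[A]$ from $U_1\cup U_2$ to $U_3\cup U_4$. Then no component of $G[W]-b$ meets both $Z_1\cup Z_2$ and $Z_3\cup Z_4$.

Suppose first that the sets $Z_i$ lie in four different components $Y_i$ of $G[W]-b$. Each of these is adjacent to $b$. By (A), $Y_i$ is not adjacent to $m_i$. So by Lemma~\ref{conn} it is a single vertex $z_i$. A fifth component $E$ would be adjacent to $b$ and to three vertices of $M$, say $m_1,m_2,m_3$. Then $E$, $\{z_4\}$ and $\{c,m_4,z_1\}$ are full to $\{m_1,m_2,m_3,b\}$, and $z_2$ is adjacent to three of these four vertices, contrary to Lemma~\ref{forb}(ii). Thus $A=\{b\}$. But then $bm_1$ is an edge that lies in triangles with both $z_2$ and $z_3$, a contradiction.

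We may therefore assume that $Z_3$ and $Z_4$ lie in the same component $F$ of $G[W]-b$. Then $F$ is full and $|F|\ge3$. The set $A'=A-F$ is connected and contains $b$, $U_1$ and $U_2$. Let $P=\{m_1,m_2,b\}$, and note that $N(F)=P\cup\{m_3,m_4\}$.

\begin{claim}\label{cl:cross}
Let $x,y\in P$ be distinct. There are no disjoint connected sets $Y,E\subseteq F$ such that $Y$ is adjacent to $x,m_3,m_4$ and $E$ is adjacent to $x,y$. Also, $m_1$ and $m_2$ are not adjacent.
\end{claim}

\begin{proof}
Contract $A'$ onto $b$, and contract each of $Z_1,Z_2$ to a vertex. Together with $c$, we obtain for each $p\in P$ a vertex $f_p$ adjacent to $m_3$, $m_4$ and both vertices of $P-\{p\}$. Let $P=\{x,y,x'\}$. Given $Y$ and $E$, we may enlarge $Y$ inside $F$ so that it is adjacent to $E$. Then $f_y,f_{x'},Y$ and $x,m_3,m_4$ form a $K_{3,3}$ minor, and the connected set $E\cup\{y,x',f_x\}$ is adjacent to all six branch sets. This is a $K_{1,3,3}$ minor. If $m_1m_2\in E(G)$, the same construction works with $x=m_1$, $y=m_2$, $Y=F$ and $E=\emptyset$.
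\end{proof}

By Lemma~\ref{common}, $m_1$ and $m_2$ have a common neighbor $w\ne c$. We have $w\notin M$, since $c$ is in at most one triangle, and clearly $w\notin Z_1\cup Z_2$. If $w\in A'$, then $A'\cup Z_1$, $F$ and $Z_2$ contradict (A). So $w\in F$.

Call a path from $m_3$ to $m_4$ a {\em route} if its interior is non-empty and contained in $F$.

\begin{claim}\label{cl:route}
A connected subset of $F$ that is disjoint from some route is adjacent to at most one vertex of $P$.
\end{claim}

\begin{proof}
Suppose that some $q\in F$ is adjacent to both $m_3$ and $m_4$. Then $q\in A$. As $F$ is connected, the component $K$ of $G[A]-b$ containing $q$ meets $U_3$ or $U_4$. Then $K$ and $A'$ contradict (B). So every route has at least two interior vertices.

Suppose that a route misses $w$, and let $Y$ be the component of $G[F]-w$ containing its interior. By Claim~\ref{cl:cross} with $E=\{w\}$, the set $Y$ is adjacent to neither $m_1$ nor $m_2$. So $N(Y)\subseteq\{m_3,m_4,b,w\}$, contrary to Lemma~\ref{conn}. Thus every route contains $w$, and its interior is adjacent to both $m_1$ and $m_2$. Any two vertices of $P$ include $m_1$ or $m_2$, so the claim follows from Claim~\ref{cl:cross}.
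\end{proof}

Let $q_1,\dots,q_k$ be the vertices of $F$ that lie on every route, in their order from $m_3$. They include $w$. Put $q_0=m_3$ and $q_{k+1}=m_4$. Suppose that $G[F]-\{q_1,\dots,q_k\}$ has a component $E$. Then $N(E)\subseteq P\cup\{q_i,q_{i+1}\}$ for some $i$, since otherwise some route would miss one of $q_1,\dots,q_k$. By Lemma~\ref{conn}, $E$ is adjacent to two vertices of $P$. So by Claim~\ref{cl:route} every route passes through $E$.

No vertex of $E$ is on every route. By Menger's theorem, $G[E]$ therefore contains two disjoint paths from $N(q_i)$ to $N(q_{i+1})$. In particular $|E|\ge2$, and by Lemma~\ref{conn} the set $E$ is adjacent to all three vertices of $P$. Extend the two paths to a partition of $E$ into two connected sets. One part is adjacent to two vertices of $P$, and a route through the other part misses it. This contradicts Claim~\ref{cl:route}.

So $F=\{q_1,\dots,q_k\}$ and $k\ge3$. The neighbors of $q_i$ outside $P$ are $q_{i-1}$ and $q_{i+1}$, so each $q_i\in F$ has at least two neighbors in $P$. Hence $q_2$ shares a neighbor in $P$ with each of $q_1$ and $q_3$. If $q_2$ has three neighbors in $P$, then $q_1q_2$ is in two triangles. Otherwise $q_2$ has degree four and is in two triangles. Both possibilities contradict Lemma~\ref{local}.
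\end{proof}

The index set $\{1,2,3,4\}$ can be split into two pairs in three ways, which we write as $ij|kl$. A {\em pairing of type $ij|kl$} is a partition of $A$ into connected sets $K,K'$ such that $K$ meets $U_i$ and $U_j$, and $K'$ meets $U_k$ and $U_l$. By (B), in such a pairing $T_i\cup T_j\subseteq K'$ and $T_k\cup T_l\subseteq K$.

If $B$ is a block of $G[A]$ and $x\in A$, we write $\pi(x)$ for the vertex of $B$ nearest to $x$ in $G[A]$. The sets $\pi^{-1}(\beta)$ for $\beta\in V(B)$ are connected and partition $A$.

\begin{lemma}\label{block}
There are a block $B$ of $G[A]$ and vertices $u_i\in U_i$ such that $\pi(u_1),\dots,\pi(u_4)$ are distinct.
\end{lemma}

\begin{proof}
Fix a split $ij|kl$. By Lemma~\ref{nocut} and Menger's theorem, $G[A]$ has two disjoint paths from $U_i\cup U_j$ to $U_k\cup U_l$. Extend them to a partition of $A$ into two connected sets. If both parts meet at least three of $U_1,\dots,U_4$, then some $U_r$ meets both parts, and $T_r$ meets one of them, contrary to (B). So one part meets exactly two of these sets, and we have a pairing whose type is not $ij|kl$. As the split was arbitrary, there are pairings of two different types, say $12|34$ and $13|24$.

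Let $(K,K')$ have type $12|34$, and choose $u_i\in U_i$ with $u_1,u_2\in K$ and $u_3,u_4\in K'$. We claim that no vertex $b$ meets all paths of $G[A]$ from two of the $u_i$ to the other two. Because of $K$ and $K'$, only the split $12|34$ needs attention. By symmetry assume that $b\notin K$, and let $Y$ be the component of $G[A]-b$ containing $K$. Then $(Y,A-Y)$ is a pairing of type $12|34$, so $Y$ contains $T_3\cup T_4$ and misses $T_1\cup T_2$. In a pairing of type $13|24$, one part contains $T_1\cup T_3$ and the other contains $T_2\cup T_4$. Both parts therefore contain $b$, which is impossible. This proves the claim.

Place each $u_i$ at its node in the block-cutvertex tree of $G[A]$. Choose a node whose deletion leaves at most two of the $u_i$ in each component. By the claim this node is not a cutvertex, so it is a block $B$. By the claim again, no two of the $u_i$ have the same image under $\pi$.
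\end{proof}

Fix such a block $B$, which is $2$-connected, and write $\beta_i=\pi(u_i)$.

\begin{lemma}\label{ring}
There is a fixed-point-free involution $\sigma$ of $\{1,2,3,4\}$ such that $\pi(T_i)=\{\beta_{\sigma(i)}\}$ and $\pi(U_i)=\{\beta_i\}$ for every $i$.
\end{lemma}

\begin{proof}
By (B), the following holds for every $i$ and every $\tau\in\pi(T_i)$.
\begin{itemize}
\item[(C)] No path of $B$ from $\beta_i$ to $\tau$ is disjoint from a path of $B$ joining two of the vertices $\beta_j$ with $j\ne i$.
\end{itemize}
We first show that $\tau=\beta_j$ for some $j\ne i$. Suppose not, say with $i=1$. Since $B-\beta_1$ is connected, $\tau\ne\beta_1$. Every component of $B-\{\beta_1,\tau\}$ is adjacent to both $\beta_1$ and $\tau$.

Suppose that one such component $Y$ contains two of $\beta_2,\beta_3,\beta_4$. By (C), $Y$ is the only component, and $\beta_1$ is not adjacent to $\tau$. Take two internally disjoint paths from $\beta_1$ to $\tau$, and extend their interiors to a partition of $Y$ into two connected sets. One part contains two of $\beta_2,\beta_3,\beta_4$, contrary to (C).

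So $\beta_2,\beta_3,\beta_4$ lie in distinct components $Y_2,Y_3,Y_4$. Let $\tau'\in\pi(T_2)$. If $\tau'=\beta_1$, then $Y_2\cup\{\beta_1\}$ and $Y_3\cup Y_4\cup\{\tau\}$ contain paths contradicting (C) for $i=2$. Otherwise we may assume that $\tau'\notin Y_4$. Then $B-\beta_1-Y_4$ contains a path from $\beta_2$ to $\tau'$, and $Y_4\cup\{\beta_1\}$ contains a path from $\beta_1$ to $\beta_4$. This again contradicts (C). Thus $\tau=\beta_j$ for some $j\ne i$.

Call a split $ij|kl$ {\em missing} if $B$ has no two disjoint paths joining $\beta_i$ to $\beta_j$ and $\beta_k$ to $\beta_l$. Since $B$ is $2$-connected, Menger's theorem shows that at most one split is missing. If $\beta_j\in\pi(T_i)$, then $ij|kl$ is missing by (C). So exactly one split is missing, and $\pi(T_i)=\{\beta_{\sigma(i)}\}$, where $\sigma$ exchanges the two indices in each of its pairs.

Finally, suppose that $u\in U_1$ and $\pi(u)\ne\beta_1$. If $\pi(u)\notin\{\beta_2,\beta_3,\beta_4\}$, then the argument above applies with $u$ in place of $u_1$. It shows that $\beta_1\notin\pi(T_{\sigma(1)})$, a contradiction. So $\pi(u)=\beta_j$ for some $j\neq1$. Choose $r\notin\{1,j\}$ with $\sigma(r)\ne j$. The connected set $A-\pi^{-1}(\beta_j)$ meets $U_r$ and $T_r$, while $\pi^{-1}(\beta_j)$ meets $U_1$ and $U_j$. This contradicts (B). The other sets $U_i$ are treated in the same way.
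\end{proof}

By Lemma~\ref{ring}, all neighbors of the set $Z_i\cup(\pi^{-1}(\beta_i)-\{\beta_i\})$ lie in $\{\beta_i\}\cup(M-\{m_i\})$. So by Lemma~\ref{conn} each of its components is a single vertex adjacent to these four vertices. By Lemma~\ref{ring}, a vertex of $A$ has at most one neighbor in $M$. It follows that $\pi^{-1}(\beta_i)=\{\beta_i\}$ and that $Z_i$ is a single vertex $z_i$. Thus $U_i=\{\beta_i\}$ and $T_i=\{\beta_{\sigma(i)}\}$. The set $M$ is independent, because an edge inside it would be in three triangles.

Hence $G[A]$ is obtained from $G$ by deleting nine vertices and $4+16+4=24$ edges, and this destroys the four triangles $z_i\beta_im_{\sigma(i)}$. Therefore
$$\theta(G)\le\theta(G[A])+48-54-4=\theta(G[A])-10 .$$
If $|A|\ge6$, then $\theta(G[A])\le2$ by the choice of $G$. If $|A|\in\{4,5\}$, then $\theta(G[A])\le2\binom{|A|}{2}-6|A|+20\le10$. In either case $\theta(G)\le0$. This contradiction proves Theorem~\ref{thm:main}.

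\end{document}
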